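\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{assu}{Assumption}

\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}

\begin{document}

\title{A short proof of the scaling limit for the random walk on the largest component of the critical random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Croydon's theorem that the simple random walk on the largest component of the Erd\H{o}s--R\'enyi graph $G(n,p)$, $p=n^{-1}+\lambda n^{-4/3}$, converges under rescaling to the Brownian motion on the continuum limit of that component. Both the quenched and the annealed statements are obtained. The argument transfers the eigenfunctions of the limit to the graph by means of an explicit Green kernel, and needs no local times, no volume bounds and no separate exit time estimate.
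\end{abstract}

\section{Introduction}

The largest component $\C_1^n$ of the random graph $G(n,p)$ changes from logarithmic to linear size as $np$ passes through one \cite{ER}. Inside the critical window, where $p=n^{-1}+\lambda n^{-4/3}$ for a fixed $\lambda\in\R$, it has of order $n^{2/3}$ vertices and of order one independent cycles \cite{Aldous}. Addario-Berry, Broutin and Goldschmidt \cite{ABG} showed that, if its edges are given length $n^{-1/3}$, then it converges to a random compact metric space $\M$, which is formed by gluing finitely many pairs of points in a random real tree $\T$. Croydon \cite{Cro12} then constructed a Brownian motion $X^\M$ on $\M$, and proved that the discrete time simple random walk $X^n$ on $\C_1^n$ satisfies
\begin{equation}\label{main}
\left(n^{-1/3}X^n_{\lfloor nt\rfloor}\right)_{t\geq0}\rightarrow\left(X^\M_t\right)_{t\geq0}
\end{equation}
in distribution, both along fixed convergent sequences of graphs (the quenched result) and after averaging over the graph (the annealed result). The purpose of this article is to give a short proof of these two results, which are Theorems 7.1 and 7.5 of \cite{Cro12}, and Theorems \ref{quenched} and \ref{annealed} below. The topology and the limit are unchanged, and our quenched hypothesis is weaker than the original one.

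The proof in \cite{Cro12} approximates the walk and the diffusion by processes on subspaces spanned by finitely many points. Controlling the resulting time changes takes jointly continuous local times, Mosco convergence and a series of estimates for discrete local times. The simplest route to (\ref{main}) that we know of in the literature is through Croydon's later theorem \cite{Cro18} that convergence of measured resistance metric spaces implies convergence of the associated processes, applied to fused trees. (That work follows \cite{ALW} and \cite{CHK}, and is surveyed in \cite{CroIntro}.) Its proof has two separate parts. In one, convergence of the resolvents killed at a point is upgraded to convergence of resolvents, and then of semigroups. In the other, Aldous' tightness criterion is checked by an exit time estimate, which is derived from local times and from Green kernels killed on sets, and which involves covering numbers and the volumes of balls. One must then still pass from the resistance metric to the graph metric, and from continuous to discrete time; see \cite{CQ} and \cite{Noda} for steps of these kinds. Rates of convergence for the semigroups were recently obtained in \cite{Oishi} under volume assumptions.

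Our argument rests on three observations. First, the Green kernel of a tree is the height of the last common ancestor, and adding an edge or gluing two points changes a Green kernel by an explicit term of rank one. The Green kernel of $\C_1^n$ therefore converges uniformly to that of $\M$. Second, an eigenfunction on $\M$ solves an integral equation involving the Green kernel. Inserting the discrete kernel in this equation produces a function $w_n$ on the graph for which the transition operator $P_n$ of the walk satisfies
\[P_nw_n=e^{-\kappa/n}w_n+o(1/n)\]
in the supremum norm, where $\kappa$ is the eigenvalue. Iterating this $n$ times gives convergence of the semigroups, directly in discrete time. Third, this convergence is uniform in the starting point, and so a single application of the Markov property controls the path between the times of a finite grid.

The ingredients have the following sources. Starting from the Green kernel is the idea of \cite{ALW} and \cite{Cro18}, and the rank one correction is the Sherman--Morrison formula. Comparing semigroups on a core is the method of Trotter \cite{Trotter} and Kurtz, and it is known that uniform convergence to a Feller semigroup implies convergence of paths (see \cite{EK}, Sections 1.6 and 4.2). We prove what is needed of this directly, using Ottaviani's maximal argument. The definitions of $X^\M$ and of the topology are those of \cite{Cro12}, and the treatment of the surplus edges follows \cite{ABG}. Our contribution is to combine these so that one calculation replaces both parts of the proof in \cite{Cro18}. Apart from textbook results, we quote only the existence of the resistance form on a real tree \cite{Kig95} and, for the annealed theorem, the convergence of the depth-first encoding of $\C_1^n$ \cite{ABG}. Both are also inputs to \cite{Cro12}. No result on the convergence of random walks in either \cite{Cro12} or its successors is used. The heat kernel asymptotics of \cite{Cro12}, Section 8, are a separate matter and are not revisited.

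Section \ref{secbm} defines $X^\M$ and describes its eigenfunctions and Green kernel. Section \ref{secenc} recalls the encoding of $\C_1^n$ and deduces the convergence of metrics, Green kernels and measures. The two versions of (\ref{main}) are stated and proved in Section \ref{secrw}.

\section{Brownian motion on a glued real tree}\label{secbm}

Everything in this section is deterministic. Fix $\sigma>0$, a continuous function $e:\R_+\to\R_+$ that is positive exactly on $(0,\sigma)$, and a finite, possibly empty, set $Q=\{(t_i,h_i):1\leq i\leq J\}$ with $0<h_i\leq e(t_i)$. The pseudo-metric
\[d_\T(s,t):=2e(s)+2e(t)-4\min_{[s\wedge t,s\vee t]}e\]
on $\R_+$ has a compact real tree $(\T,d_\T)$ as its quotient (\cite{DL}, Theorem 2.1). The projection $q:\R_+\to\T$ is uniformly continuous and maps $[0,\sigma]$ onto $\T$. The root is $\rho:=q(0)$. Let $u_i:=q(t_i)$, and let $v_i$ be the point of the arc from $\rho$ to $u_i$ at distance $2h_i$ from $\rho$.

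The space $\M$ is obtained by identifying $u_i$ with $v_i$ for each $i$. With the quotient metric $d_\M$, it is a compact length space (\cite{BBI}, Section 3.1). We write $\phi:\T\to\M$ for the projection, $\bar\rho:=\phi(\rho)$, and $\mu$ for the image under $\phi\circ q$ of Lebesgue measure on $[0,\sigma]$. This measure has full support. Since $\phi$ is a continuous surjection of compact metric spaces, a function on $\M$ or $\M^2$ is continuous if its lift to $\T$ or $\T^2$ is.

By \cite{Kig95}, Theorem 5.4, there is a unique resistance form $(\E_\T,\F_\T)$ on $\T$ with resistance metric $d_\T$, and this form is local. Explicitly, it has the following properties.
\begin{itemize}
\item[(R1)] $\F_\T$ is a linear space of real functions containing the constants, $\E_\T(1,\cdot)=0$, and $\{f\in\F_\T:f(\rho)=0\}$ is a Hilbert space with inner product $\E_\T$.
\item[(R2)] $d_\T(x,y)=\sup\{(f(x)-f(y))^2:f\in\F_\T,\ \E_\T(f,f)\leq1\}$.
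\item[(R3)] Every function on a finite subset of $\T$ extends to an element of $\F_\T$.
\item[(R4)] If $f\in\F_\T$, then $(f\vee0)\wedge1$ is in $\F_\T$ and has no greater energy than $f$.
\item[(R5)] $\E_\T(f,f')=0$ if $f,f'\in\F_\T$ have disjoint supports.
\end{itemize}
As in \cite{Cro12}, set $\F:=\{f:\M\to\R\,:\,f\circ\phi\in\F_\T\}$ and $\E(f,f'):=\E_\T(f\circ\phi,f'\circ\phi)$.

\begin{lem}\label{form}
$(\frac12\E,\F)$ is a local, regular Dirichlet form on $L^2(\M,\mu)$. Its eigenfunctions, that is, the non-zero $\psi\in\F$ satisfying
\begin{equation}\label{eigen}
\tfrac12\E(\psi,f)=\kappa\int\psi f\,d\mu,\qquad\forall f\in\F,
\end{equation}
for some $\kappa\geq0$, span a dense subspace of $C(\M)$.
\end{lem}
\begin{proof}
Put $\|f\|_\F^2:=\frac12\E(f,f)+\int f^2d\mu$. By (R2), $(f(\phi x)-f(\phi y))^2\leq d_\T(x,y)\E(f,f)$. Hence $\F\subseteq C(\M)$, there is a constant $c$ with
\begin{equation}\label{sup}
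\|f\|_\infty\leq c\|f\|_\F,\qquad\forall f\in\F,
\end{equation}
and, by the Arzel\`a--Ascoli theorem on $\T$, the unit ball of $\F$ is relatively compact in $C(\M)$. The norm $\|f\|_\F$ is equivalent to $(\E(f,f)+f(\bar\rho)^2)^{1/2}$, and the conditions $f(u_i)=f(v_i)$ are closed in $\F_\T$, so $\F$ is complete by (R1). Properties (R4) and (R5) pass at once to $(\E,\F)$.

Applying (R4) to small multiples of $f$ shows that $\F$ is closed under $f\mapsto f\vee0$, so it is a vector lattice containing the constants. It also separates points: given $z\neq z'$ in $\M$, apply (R3) to the indicator of $\phi^{-1}(z)$ on the finite set $\phi^{-1}(\{z,z'\})\cup\{u_1,v_1,\dots,u_J,v_J\}$. By the lattice version of the Stone--Weierstrass theorem, $\F$ is dense in $C(\M)$. This proves the first claim.

As $\F$ embeds compactly in $L^2(\M,\mu)$, the spectral theorem provides an orthonormal basis of $L^2(\M,\mu)$ consisting of eigenfunctions. If $f\in\F$ is orthogonal in $\F$ to an eigenfunction $\psi$, then $(1+\kappa)\int\psi f\,d\mu=0$. So only $f=0$ is orthogonal to them all. Their span is thus dense in $\F$, and by (\ref{sup}) it is dense in $C(\M)$.
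\end{proof}

A local, regular Dirichlet form has an associated diffusion, whose transition operators give quasi-continuous versions of the $L^2$-semigroup of the form (\cite{FOT}, Theorems 7.2.2 and 4.2.3). The \emph{Brownian motion on $\M$} is the diffusion $(X^\M,(\bP^\M_z)_{z\in\M})$ associated with $(\frac12\E,\F)$, and we write $P_tf(z):=\bE^\M_zf(X^\M_t)$. By (\ref{sup}), every non-empty open set has capacity at least $c^{-2}$, and so quasi-continuous functions are continuous. It follows that $P_t1=1$ and that, for $\psi$ and $\kappa$ as in (\ref{eigen}),
\begin{equation}\label{Pt}
P_t\psi=e^{-\kappa t}\psi
\end{equation}
at every point of $\M$. In view of Lemma \ref{form}, $(P_t)_{t\geq0}$ is therefore a strongly continuous contraction semigroup on $C(\M)$, and the law of $X^\M$ is uniquely determined for every starting point.

We turn to Green kernels. Let $(\mathcal{A},\mathcal{D})$ be a non-negative symmetric bilinear form on a space of functions on a set with root $\rho$. We call $g$ its \emph{Green kernel} if, for every $x$, the function $g_x:=g(x,\cdot)$ is in $\mathcal{D}$, vanishes at $\rho$, and satisfies
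\begin{equation}\label{green}
\mathcal{A}(g_x,f)=f(x)-f(\rho),\qquad\forall f\in\mathcal{D}.
\end{equation}
Then $g(x,y)=\mathcal{A}(g_x,g_y)$, so $g$ is symmetric. To \emph{join $u$ and $v$ by a resistance $r$} means, if $r>0$, to add $r^{-1}(f(u)-f(v))^2$ to $\mathcal{A}(f,f)$, and, if $r=0$, to restrict $\mathcal{D}$ to the functions with $f(u)=f(v)$.

\begin{lem}\label{rankone}
(a) The form $(\E_\T,\F_\T)$ has Green kernel $\frac12(d_\T(\rho,x)+d_\T(\rho,y)-d_\T(x,y))$. The same formula holds on a finite tree in which the resistance of each edge equals its length.\\
(b) Suppose $(\mathcal{A},\mathcal{D})$ has Green kernel $g$, and put $k:=g_u-g_v$. The form obtained by joining $u$ and $v$ by a resistance $r\geq0$ has Green kernel
\begin{equation}\label{gupdate}
g'(x,y)=g(x,y)-\frac{k(x)k(y)}{r+k(u)-k(v)}.
\end{equation}
The denominator vanishes only if $r=0$ and $k=0$, in which case the fraction is read as zero.
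\end{lem}
\begin{proof}
For (a), $g_x$ exists by (R1), (R2) and the Riesz representation theorem, and (R2) says that $\E_\T(g_x-g_y,g_x-g_y)=d_\T(x,y)$. Since $g_\rho=0$, polarisation gives the formula. On a finite tree, (R1) is clear and (R2) is the series law.

For (b), note that $k(u)-k(v)=\mathcal{A}(k,k)\geq0$, and that if this is zero then $k(x)=\mathcal{A}(g_x,k)=0$ for all $x$. Fix $x$, and write $g'_x=g_x-ak$ with $a:=k(x)/(r+k(u)-k(v))$. By symmetry, $g_x(u)-g_x(v)=k(x)$. Therefore
\[g'_x(u)-g'_x(v)=ar,\qquad\mathcal{A}(g'_x,f)=f(x)-f(\rho)-a(f(u)-f(v)).\]
If $r=0$, then $g'_x$ is in the new domain, and the last term vanishes on that domain. If $r>0$, then the last term is cancelled by the contribution of the new resistor.
\end{proof}

Distances obey an equally simple rule. A shortest route uses a given shortcut at most once, so joining $u$ and $v$ by a shortcut of length $r\geq0$ changes a pseudo-metric $d$ into
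\begin{equation}\label{dupdate}
d'(x,y)=\min\{d(x,y),\ d(x,u)+r+d(v,y),\ d(x,v)+r+d(u,y)\}.
\end{equation}
Let $d^0:=d_\T$, let $g^0$ be the kernel of Lemma \ref{rankone}(a), and obtain $d^i,g^i$ from $d^{i-1},g^{i-1}$ by applying (\ref{dupdate}) and (\ref{gupdate}) with $(u,v,r)=(u_i,v_i,0)$. All of these functions are continuous on $\T^2$. The last ones, $d^J$ and $g^J$, are the lifts of $d_\M$ and of the Green kernel $g_\M$ of $(\E,\F)$. In particular, $g_\M\in C(\M^2)$.

\section{Encoding $\C_1^n$ and its Green kernel}\label{secenc}

We first recall the depth-first encoding of \cite{ABG}, Section 2. Let $V_n$ be the vertex set of $\C_1^n$, let $N_n:=\#V_n$, and let $\rho_n$ be the vertex with the smallest label. Begin with a stack containing only $\rho_n$. At step $m=0,\dots,N_n-1$, remove the top vertex, call it $x_m$, and place its previously unseen neighbours on the stack, with the smallest label uppermost. Declaring these neighbours to be the children of $x_m$ defines an ordered spanning tree $T_n$. Let $H^n_m$ be the height of $x_m$ in $T_n$, and let $D^n_m+1$ be the size of the stack at the start of step $m$. For $m\geq N_n$, put $H^n_m=D^n_m=0$.

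Each edge outside $T_n$ joins some $x_m$ to a vertex lying beneath it in the stack at the start of step $m$. If that vertex is $j$th from the bottom, so that $1\leq j\leq D^n_m$, we record the mark $(m,j)$. Let $Q_n$ be the set of marks. Up to relabelling, the rooted graph is determined by its \emph{code}
\[\omega_n:=\left(\frac{N_n}{n^{2/3}},\ \bigg(\frac{D^n_{\lfloor n^{2/3}t\rfloor}}{n^{1/3}}\bigg)_{t\geq0},\ \bigg(\frac{H^n_{\lfloor n^{2/3}t\rfloor}}{n^{1/3}}\bigg)_{t\geq0},\ \left\{\Big(\frac{m}{n^{2/3}},\frac{j}{n^{1/3}}\Big):(m,j)\in Q_n\right\}\right).\]
Codes are viewed in a separable metric product space, in which the two functions carry the Skorohod topology, and finite sets converge if they do so in both cardinality and Hausdorff distance.

To describe the limit, let $B$ be a standard Brownian motion, and let $Z_1$ be the length of the longest excursion of $B_t+\lambda t-t^2/2$ above its running minimum. Given $Z_1$, let $\tilde e$ be a Brownian excursion of length $Z_1$ whose law has been biased by the exponential of its area. Let $\tilde Q$ consist of the points under the graph of $\tilde e$ of an independent unit rate Poisson process on $\R_+^2$. The random space $\M$ is the one built from $(Z_1,\tilde e,\tilde Q)$ as in Section \ref{secbm}. The following result is contained in \cite{ABG} (see the proofs of Lemma 19 and Theorem 22), and is quoted from there in this form in \cite{Cro12}, Theorem 6.1. We use it only for the annealed theorem.

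\begin{thm}[\cite{ABG}]\label{abg}
If $p=n^{-1}+\lambda n^{-4/3}$, then $\omega_n\to(Z_1,\tilde e,2\tilde e,\tilde Q)$ in distribution.
\end{thm}

For the quenched theorem, we take a deterministic sequence of ordered trees $T_n$ with sets of marks $Q_n$, write $\C_1^n$ for the graphs that they determine, and suppose the following.

\begin{assu}\label{ass}
The codes $\omega_n$ converge to $(\sigma,e,2e,Q)$, for some $(\sigma,e,Q)$ as in Section \ref{secbm}.
\end{assu}

This is implied by Assumption 1 of \cite{Cro12}, which also asks for the convergence of contour functions, a lower volume bound on $\T$, and that $\T$ and the points $u_i,v_i$ be in general position.

Give every edge of $\C_1^n$ length and resistance $n^{-1/3}$. Let $d_n$ be the resulting shortest path metric, and let $g_n$ be the Green kernel, rooted at $\rho_n$, of the form
\[\E_n(f,f):=n^{1/3}\sum_{\{x,y\}\in E(\C_1^n)}(f(x)-f(y))^2.\]
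Set $\mu_n(\{x\}):=\frac12n^{-2/3}\deg(x)$. We compare the graph with its limit through the maps $\theta_n:V_n\to\T$ and $\pi_n:V_n\to\M$ given by
\[\theta_n(x_m):=q(n^{-2/3}m),\qquad\pi_n:=\phi\circ\theta_n.\]
Note that $\pi_n(\rho_n)=\bar\rho$.

\begin{propn}\label{geom}
Suppose Assumption \ref{ass} holds.\\
(a) There are positive numbers $\eta_n\to0$ such that $\pi_n(V_n)$ is $\eta_n$-dense in $\M$, and
\[|d_n(x,y)-d_\M(\pi_nx,\pi_ny)|\leq\eta_n,\qquad\forall x,y\in V_n.\]
(b) $\max_{x,y\in V_n}|g_n(x,y)-g_\M(\pi_nx,\pi_ny)|\to0$.\\
(c) $\mu_n\circ\pi_n^{-1}\to\mu$ weakly.
\end{propn}
\begin{proof}
As $e$ is continuous and $n^{-2/3}N_n\to\sigma$, the rescaled $D^n$ and $H^n$ converge uniformly on $\R_+$. For large $n$, we can list the marks as $(m_i,j_i)$, $1\leq i\leq J$, in such a way that $(n^{-2/3}m_i,n^{-1/3}j_i)\to(t_i,h_i)$. Let $\{u_i^n,v_i^n\}$ be the corresponding edges, where $u_i^n=x_{m_i}$. Write $d_n^i$ and $g_n^i$ for the metric and Green kernel of $T_n$ with the first $i$ of these edges added. For functions $F_n$ on $V_n^2$ and $F\in C(\T^2)$, let $F_n\to F$ mean that $\max_{x,y}|F_n(x,y)-F(\theta_nx,\theta_ny)|\to0$. We will show by induction that $d_n^i\to d^i$ and $g_n^i\to g^i$.

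For $l\leq m$, the vertices $x_l,\dots,x_m$ all lie in the subtree rooted at the last common ancestor of $x_l$ and $x_m$, and one of them is either that ancestor or a child of it. The height of the ancestor is thus within one of $\min_{[l,m]}H^n$. The uniform convergence of $H^n$ now gives $d_n^0\to d^0$, and Lemma \ref{rankone}(a) gives $g_n^0\to g^0$.

Next we locate the extra edges. Clearly $\theta_n(u_i^n)\to u_i$. The vertex $v_i^n$ reaches the top of the stack when the stack first shrinks to size $j_i$. That is, $v_i^n=x_l$, where $l$ is the first time after $m_i$ at which $D^n_l=j_i-1$, and $D^n\geq j_i-1$ on $[m_i,l]$. Any subsequential limit $s$ of $n^{-2/3}l$ therefore satisfies $s\geq t_i$ and $e(s)=h_i=\min_{[t_i,s]}e$. So $q(s)$ is at distance $2h_i$ from $\rho$ and $2e(t_i)-2h_i$ from $u_i$, which means that $q(s)=v_i$. Hence $\theta_n(v_i^n)\to v_i$.

Suppose that $d_n^{i-1}\to d^{i-1}$ and $g_n^{i-1}\to g^{i-1}$. The functions $d_n^i$ and $g_n^i$ are given by (\ref{dupdate}) and (\ref{gupdate}) with $(u,v,r)=(u_i^n,v_i^n,n^{-1/3})$, and so $d_n^i\to d^i$. Write $k_n$ and $k$ for the functions that appear in (\ref{gupdate}) on the graph and on $\T$, respectively. Then
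\[\|k_n-k\circ\theta_n\|_\infty\to0,\qquad R_n:=k_n(u_i^n)-k_n(v_i^n)\to k(u_i)-k(v_i).\]
If the last limit is positive, then $g_n^i\to g^i$ follows. If it is zero, then $g^i=g^{i-1}$. By (\ref{green}), $k_n$ is harmonic off $\{u_i^n,v_i^n\}$ in the graph with $i-1$ extra edges, and it vanishes at $\rho_n$, so the maximum principle gives $|k_n|\leq R_n$. Thus $|g_n^i-g_n^{i-1}|\leq R_n\to0$, and again $g_n^i\to g^i$.

Taking $i=J$ proves (b) and the inequality in (a). The density claim in (a) holds because $\phi\circ q$ is uniformly continuous and maps $[0,\sigma]$ onto $\M$.

For (c), let $f\in C(\M)$. We have
\[\int f\circ\pi_n\,d\mu_n=n^{-2/3}\sum_{\{x,y\}\in E(\C_1^n)}\frac{f(\pi_nx)+f(\pi_ny)}{2}.\]
The $J$ extra edges contribute $o(1)$. The edges of $T_n$ join the vertices $x_m$, $m\geq1$, to their parents, and by (a) the images of the two ends of an edge are within $n^{-1/3}+\eta_n$ of each other. Up to $o(1)$, the right-hand side is therefore the Riemann sum $n^{-2/3}\sum_{m=1}^{N_n-1}f(\phi(q(n^{-2/3}m)))$, which converges to $\int f\,d\mu$.
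\end{proof}

\section{Random walk scaling limit}\label{secrw}

Following \cite{Cro12}, Section 5, let $\K$ be the set of triples $(S,d_S,\gamma)$, where $(S,d_S)$ is a non-empty compact length space and $\gamma\in C([0,1],S)$, taken up to path-preserving isometry. The distance $d_\K$ between two triples is the infimum, over isometric embeddings of the two spaces into a common one, of the maximum of the Hausdorff distance between the spaces and the uniform distance between the paths.

Let $(X^n_m)_{m\geq0}$ be the simple random walk on $\C_1^n$. Write $\bP^n_x$ for its law started from $x$, and $P_n$ for its transition operator. Filling in the edges with line segments and interpolating the walk linearly along them, we obtain the random elements
\[\mathcal{K}_n:=\left(\C_1^n,d_n,(X^n_{nt})_{t\in[0,1]}\right),\qquad\mathcal{K}:=\left(\M,d_\M,(X^\M_t)_{t\in[0,1]}\right)\]
of $\K$. The quenched version of (\ref{main}) is as follows.

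\begin{thm}\label{quenched}
Under Assumption \ref{ass}, the law of $\mathcal{K}_n$ under $\bP^n_{\rho_n}$ converges weakly on $\K$ to the law of $\mathcal{K}$ under $\bP^\M_{\bar\rho}$.
\end{thm}

We prepare for the proof with two lemmas, in both of which Assumption \ref{ass} is in force. The first is the heart of the argument.

\begin{lem}\label{semigroup}
For every $f\in C(\M)$,
\[\max_{0\leq m\leq n}\left\|P_n^m(f\circ\pi_n)-(P_{m/n}f)\circ\pi_n\right\|_\infty\to0,\]
and the convergence is uniform over $f$ in any compact subset of $C(\M)$.
\end{lem}
\begin{proof}
The operators involved are linear contractions. By Lemma \ref{form}, both claims will thus follow once the limit is proved for an eigenfunction $\psi$, with eigenvalue $\kappa$ say. Testing (\ref{eigen}) against $1$ and against $g_\M(z,\cdot)$ gives
\begin{equation}\label{inteq}
\int\kappa\psi\,d\mu=0,\qquad\psi(z)=\psi(\bar\rho)+2\int g_\M(z,y)\,\kappa\psi(y)\,\mu(dy).
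\end{equation}
We copy this on the graph. Let $b_n:=\kappa\psi\circ\pi_n-c_n$, with the constant $c_n$ chosen so that $\int b_n\,d\mu_n=0$, and define
\[w_n(x):=\psi(\bar\rho)+2\int g_n(x,y)\,b_n(y)\,\mu_n(dy).\]
Proposition \ref{geom}(c) and (\ref{inteq}) show that $c_n\to0$. The functions $g_\M(z,\cdot)\psi$, $z\in\M$, form a compact subset of $C(\M)$, so their integrals against $\mu_n\circ\pi_n^{-1}$ converge uniformly in $z$. Together with Proposition \ref{geom}(b) and (\ref{inteq}), this yields
\begin{equation}\label{wn}
\|w_n-\psi\circ\pi_n\|_\infty\to0.
\end{equation}
For any function $f$ on $V_n$, summation by parts and (\ref{green}) give
\[\int n(w_n-P_nw_n)f\,d\mu_n=\tfrac12\E_n(w_n,f)=\int(f-f(\rho_n))\,b_n\,d\mu_n=\int fb_n\,d\mu_n.\]
Hence $n(w_n-P_nw_n)=b_n$. Since $\|b_n-\kappa w_n\|_\infty\to0$ and $\|w_n\|_\infty$ is bounded, we obtain
\[\|P_nw_n-e^{-\kappa/n}w_n\|_\infty=o(1/n).\]
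By telescoping, $\|P_n^mw_n-e^{-\kappa m/n}w_n\|_\infty$ is at most $m$ times this quantity. The result now follows from (\ref{wn}) and (\ref{Pt}).
\end{proof}

Put $Y_m:=\pi_n(X^n_m)$ and, for a fixed integer $K\geq1$, let $m_k:=\lfloor kn/K\rfloor$, $0\leq k\leq K$. (From here on, $m_k$ denotes these times rather than the marks.) For $f_1,\dots,f_K\in C(\M)$, the Markov property gives
\[\bE^n_{\rho_n}\prod_{k=1}^Kf_k(Y_{m_k})=P_n^{m_1}\Big((f_1\circ\pi_n)\,P_n^{m_2-m_1}\big((f_2\circ\pi_n)\cdots P_n^{m_K-m_{K-1}}(f_K\circ\pi_n)\big)\Big)(\rho_n).\]
Apply Lemma \ref{semigroup} and the strong continuity of $(P_t)$ to each operator in turn, starting with the innermost. We find that the right-hand side converges to $\bE^\M_{\bar\rho}\prod_kf_k(X^\M_{k/K})$. Thus, for the processes started at the roots,
\begin{equation}\label{fdd}
(Y_{m_k})_{k=0}^K\to(X^\M_{k/K})_{k=0}^K
\end{equation}
in distribution. The second lemma deals with the times in between.

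\begin{lem}\label{maximal}
Let $\varepsilon>0$. For every sufficiently large $K$, it holds for all large $n$ that
\[\bP^n_{\rho_n}\Big(\max_{k<K}\ \max_{m_k<m\leq m_{k+1}}d_\M(Y_{m_k},Y_m)>2\varepsilon\Big)\leq2\,\bP^n_{\rho_n}\Big(\max_{k<K}d_\M(Y_{m_k},Y_{m_{k+1}})>\varepsilon\Big).\]
\end{lem}
\begin{proof}
The functions $f_z:=d_\M(z,\cdot)$, $z\in\M$, form a compact subset of $C(\M)$. By strong continuity, there is thus a $\delta\in(0,1]$ such that $\|P_tf_z-f_z\|_\infty\leq\varepsilon/4$ for all $t\leq\delta$ and all $z$. Take $z=\pi_nx$ and use $f_z(z)=0$. Lemma \ref{semigroup} then shows that, for large $n$, we have $\bE^n_xd_\M(Y_0,Y_m)\leq\varepsilon/2$ for all $x\in V_n$ and $m\leq\delta n$. By Markov's inequality,
\begin{equation}\label{half}
\bP^n_x\left(d_\M(Y_0,Y_m)\leq\varepsilon\right)\geq\tfrac12,\qquad\forall x\in V_n,\ m\leq\delta n.
\end{equation}
Let $K>1/\delta$, so that $m_{k+1}-m_k\leq\delta n$ for large $n$. Let $\tau$ be the first time $m$ at which $d_\M(Y_{m_k},Y_m)>2\varepsilon$, where $k$ is determined by $m_k<m\leq m_{k+1}$. Conditional on $\tau=m$, the Markov property of $X^n$ and (\ref{half}) show that $d_\M(Y_m,Y_{m_{k+1}})\leq\varepsilon$ with probability at least $\frac12$. When this happens, $d_\M(Y_{m_k},Y_{m_{k+1}})>\varepsilon$. Summing over $m$ completes the proof.
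\end{proof}

\begin{proof}[Proof of Theorem \ref{quenched}]
Fix $\varepsilon>0$. As $X^\M$ has continuous paths, we can choose $K$ so large that Lemma \ref{maximal} applies and the event
\[\sup\left\{d_\M(X^\M_s,X^\M_t):s,t\in[0,1],\ |s-t|\leq1/K\right\}\geq\varepsilon\]
has probability at most $\varepsilon$. By (\ref{fdd}) and the portmanteau theorem, the left-hand side in Lemma \ref{maximal} is then at most $3\varepsilon$ for large $n$. By Skorohod's representation theorem (\cite{Bill}, Theorem 6.7), for large $n$ the two vectors in (\ref{fdd}) can be coupled so that $\max_kd_\M(Y_{m_k},X^\M_{k/K})\leq\varepsilon$ with probability at least $1-\varepsilon$. Extend this to a coupling of $X^n$ and $X^\M$ by sampling each process from its conditional law given its vector. If $k/K\leq t\leq(k+1)/K$, then $m_k\leq\lfloor nt\rfloor\leq m_{k+1}$. Hence, with probability at least $1-5\varepsilon$,
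\begin{equation}\label{close}
\sup_{t\in[0,1]}d_\M\left(Y_{\lfloor nt\rfloor},X^\M_t\right)\leq4\varepsilon.
\end{equation}
Finally, extend $d_n$ and $d_\M$ to the disjoint union of $\C_1^n$ and $\M$ by declaring the distance between $x\in\C_1^n$ and $z\in\M$ to be
\[\min_{y\in V_n}\left\{d_n(x,y)+\eta_n+d_\M(\pi_ny,z)\right\}.\]
By Proposition \ref{geom}(a), this is a metric, and the Hausdorff distance between the two parts is at most $2\eta_n+n^{-1/3}$. On the event (\ref{close}), we therefore have $d_\K(\mathcal{K}_n,\mathcal{K})\leq4\varepsilon+2\eta_n+n^{-1/3}$. Since $\varepsilon$ was arbitrary, the expectation of $F(\mathcal{K}_n)$ converges to that of $F(\mathcal{K})$ for every bounded Lipschitz function $F$ on $\K$, as required.
\end{proof}

We now let $\C_1^n$ and $\M$ be random, as in Theorem \ref{abg}. The annealed laws are defined on Borel sets $A\subseteq\K$ by averaging over the environment:
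\[\mathbb{P}_n(A):=\mathbb{E}\left[\bP^n_{\rho_n}(\mathcal{K}_n\in A)\right],\qquad\mathbb{P}^\M(A):=\mathbb{E}\left[\bP^\M_{\bar\rho}(\mathcal{K}\in A)\right].\]
(If $\C_1^n$ is a single vertex, the walk stays there.) The measurability needed for the second definition is also a consequence of the quenched theorem.

\begin{thm}\label{annealed}
Let $p=n^{-1}+\lambda n^{-4/3}$. Then $\mathbb{P}^\M$ is well-defined, and $\mathbb{P}_n\to\mathbb{P}^\M$ weakly on $\K$.
\end{thm}
\begin{proof}
Let $\Omega_n$ be the finite set of possible values of $\omega_n$, and let $\Omega_\infty$ be the Borel set of limits $(\sigma,e,2e,Q)$ allowed in Assumption \ref{ass}. Fix a bounded continuous $F:\K\to\R$. Regard $\Phi_n:=\bE^n_{\rho_n}F(\mathcal{K}_n)$ as a function on $\Omega_n$, and $\Phi:=\bE^\M_{\bar\rho}F(\mathcal{K})$ as a function on $\Omega_\infty$. Theorem \ref{quenched} says that $\Phi_n(\alpha_n)\to\Phi(\alpha)$ whenever $\alpha_n\in\Omega_n$ converge to $\alpha\in\Omega_\infty$.

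By Theorem \ref{abg} and Skorohod's representation theorem, we may assume that $\omega_n\to\omega:=(Z_1,\tilde e,2\tilde e,\tilde Q)$ almost surely. In particular, $\omega$ lies almost surely in the Borel set
\[\Omega_*:=\{\alpha\in\Omega_\infty:\mathrm{dist}(\alpha,\Omega_n)\to0\}.\]
For $\alpha\in\Omega_*$, take $\alpha_n$ to be the point of $\Omega_n$ nearest to $\alpha$, with ties broken by a fixed ordering. This exhibits $\Phi$ on $\Omega_*$ as a pointwise limit of Borel functions. By a monotone class argument, $\bP^\M_{\bar\rho}(\mathcal{K}\in A)$ is then a Borel function on $\Omega_*$ for every Borel set $A$, so $\mathbb{P}^\M$ is well-defined. Lastly, $\Phi_n(\omega_n)\to\Phi(\omega)$ almost surely, and bounded convergence gives $\int F\,d\mathbb{P}_n\to\int F\,d\mathbb{P}^\M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABG} L.~Addario-Berry, N.~Broutin and C.~Goldschmidt, \emph{The continuum limit of critical random graphs}, Probab. Theory Related Fields \textbf{152} (2012), 367--406.

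\bibitem{Aldous} D.~Aldous, \emph{Brownian excursions, critical random graphs and the multiplicative coalescent}, Ann. Probab. \textbf{25} (1997), 812--854.

\bibitem{ALW} S.~Athreya, W.~L\"ohr and A.~Winter, \emph{Invariance principle for variable speed random walks on trees}, Ann. Probab. \textbf{45} (2017), 625--667.

\bibitem{Bill} P.~Billingsley, \emph{Convergence of probability measures}, second ed., Wiley, 1999.

\bibitem{BBI} D.~Burago, Y.~Burago and S.~Ivanov, \emph{A course in metric geometry}, American Mathematical Society, 2001.

\bibitem{CQ} S.~Cao and H.~Qiu, \emph{Uniqueness and convergence of resistance forms on unconstrained Sierpinski carpets}, arXiv:2403.17311.

\bibitem{Cro12} D.~A. Croydon, \emph{Scaling limit for the random walk on the largest connected component of the critical random graph}, Publ. Res. Inst. Math. Sci. \textbf{48} (2012), 279--338; arXiv:1210.5865.

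\bibitem{Cro18} D.~A. Croydon, \emph{Scaling limits of stochastic processes associated with resistance forms}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{54} (2018), 1939--1968.

\bibitem{CroIntro} D.~A. Croydon, \emph{An introduction to stochastic processes associated with resistance forms and their scaling limits}, arXiv:1806.02466.

\bibitem{CHK} D.~A. Croydon, B.~M. Hambly and T.~Kumagai, \emph{Time-changes of stochastic processes associated with resistance forms}, Electron. J. Probab. \textbf{22} (2017), no.~82.

\bibitem{DL} T.~Duquesne and J.-F. Le~Gall, \emph{Probabilistic and fractal aspects of L\'evy trees}, Probab. Theory Related Fields \textbf{131} (2005), 553--603.

\bibitem{ER} P.~Erd\H{o}s and A.~R\'enyi, \emph{On the evolution of random graphs}, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. \textbf{5} (1960), 17--61.

\bibitem{EK} S.~N. Ethier and T.~G. Kurtz, \emph{Markov processes: characterization and convergence}, Wiley, 1986.

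\bibitem{FOT} M.~Fukushima, Y.~Oshima and M.~Takeda, \emph{Dirichlet forms and symmetric Markov processes}, de Gruyter, 1994.

\bibitem{Kig95} J.~Kigami, \emph{Harmonic calculus on limits of networks and its application to dendrites}, J. Funct. Anal. \textbf{128} (1995), 48--86.

\bibitem{Noda} R.~Noda, \emph{Scaling limits of discrete-time Markov chains and their local times on electrical networks}, arXiv:2405.01871.

\bibitem{Oishi} K.~Oishi, \emph{Convergence rate estimates for semigroups and heat kernels associated with resistance forms}, arXiv:2605.23308.

\bibitem{Trotter} H.~F. Trotter, \emph{Approximation of semi-groups of operators}, Pacific J. Math. \textbf{8} (1958), 887--919.

\end{thebibliography}

\end{document}
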